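\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Exotic projective groups without Morse theory]
{Projective groups with exotic finiteness properties,
without Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimca, Papadima and Suciu found, in each dimension $n\ge 2$, a smooth
projective variety whose universal cover is an $(n-1)$-connected Stein
manifold, and whose fundamental group is of type $\F_n$ but not
$FP_{n+1}$. We give a short, elementary proof of their theorem.
Path lifting shows that the universal cover is a retract of the
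complement, in a polydisc, of a set of half the dimension; its
connectivity follows by general position. Infinitely many independent
homology classes of the group come from lifting two tori that cross
at a single point.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

\subsection{}
A group is called {\em projective}\/ if it is the fundamental group of
a smooth, irreducible, complex projective variety. Koll\'ar
\cite[\S0.3.1]{K} asked whether each such group is commensurable, up to
finite kernels, to a group with a quasi-projective classifying space.
Here, {\em commensurability up to finite kernels}\/ is the equivalence
relation generated by the homomorphisms with finite kernel and
finite-index image.

Quasi-projective varieties are homotopy equivalent to finite complexes,
so the question is tied to two finiteness conditions. A group $G$ has
{\em type $\F_n$} if some $K(G,1)$ has finite $n$-skeleton. It has
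{\em type $FP_n$} if the trivial module $\Z$ has a projective
$\Z G$-resolution whose terms of degree at most $n$ are finitely
generated. The first condition implies the second. The second passes to
finite-index subgroups, and forces $H_n(G,\Q)$ to be finite-dimensional.

\subsection{}
Dimca, Papadima and Suciu settled Koll\'ar's question in the negative,
by means of the following result \cite[Theorem A]{DPS}. Our purpose is
to give a simpler proof of it.

\begin{thm}[Dimca--Papadima--Suciu]
\label{thm:main}
Let $r\ge 3$. There exists a smooth, irreducible, complex projective
variety $H$ of dimension $r-1$ with the following properties, where
$G=\pi_1(H)$.
\begin{enumerate}
\item \label{a1}
$\pi_i(H)=0$ for $2\le i\le r-2$, and $\pi_{r-1}(H)\ne 0$.
\item \label{a2}
The universal cover of $H$ is Stein.
\item \label{a3}
$G$ has type $\F_{r-1}$, and does not have type $FP_r$.
\item \label{a4}
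No group with a classifying space of finite type is commensurable
to $G$ up to finite kernels.
\end{enumerate}
\end{thm}

\subsection{}
The variety $H$ is a smooth fiber of a map $h\colon X\to E$ from a
product of $r$ curves to an elliptic curve. The argument in \cite{DPS}
has three stages. First, $H$ is shown to be connected. Next, in analogy
with the work of Bestvina and Brady \cite{BB}, complex Morse theory is
used to build the $\Z^2$-cover of $X$ defined by $h$ from $H$, by
attaching $r$-cells along vanishing cycles. Finally, characteristic
varieties and a spectral sequence rule out property $FP_r$.

The third stage has since been revisited by Suciu \cite{Su}, and, with a
weaker conclusion, by Biswas, Mj and Pancholi \cite{BMP}. Llosa Isenrich
\cite{LI} replaced it by the structure theorem of \cite{BHMS} for
subgroups of products of surface groups. One may also use
$\ell^2$-Betti numbers; see \cite[\S3.1]{LP}. The most direct treatment
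we know is due to Nicol\'as and Py \cite{NP}, who follow the growth of
the $r$-th Betti number as the cells are attached. All these proofs
retain the second stage. It rests either on Lefschetz theory, or, as in
a remark in \cite[\S4]{DPS}, on the handle decomposition given by a
real Morse function.

We use the same varieties, but need none of the three stages. They are
replaced by Theorems \ref{thm:tori} and \ref{thm:conn} below, which are
independent of each other. No critical point of $h$ is analyzed, no
vector field is integrated, and the local triviality of $h$ over its
regular values is not used.

\subsection{}
The first ingredient accounts for the failure of finiteness. The proof,
in Section \ref{sec:tori}, exhibits the required cycles.

\begin{thm}
\label{thm:tori}
Let $\alpha$ and $\beta$ be smooth simple closed curves on a closed,
oriented surface $C$ of positive genus, meeting transversally in exactly
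one point. Let $G$ be a normal subgroup of infinite index in
$\pi_1(C^r)$, containing the images of $\pi_1(\alpha^r)$ and
$\pi_1(\beta^r)$. Then:
\begin{enumerate}
\item \label{b1}
$\dim H_r(G,\Q)=\infty$.
\item \label{b2}
No group of type $FP_r$ is commensurable to $G$ up to finite kernels.
\end{enumerate}
\end{thm}

\subsection{}
The second ingredient is the main point of this note. It will give, all
at once, the smoothness and connectedness of $H$, its fundamental group,
its universal cover, and the vanishing of its homotopy groups.
Write $\D$ for the open unit disc.

\begin{thm}
\label{thm:conn}
Let $F\colon \D\to\C$ be a holomorphic function which is a covering map
over the complement of a closed, countable set $B\subset \C$.
Let $r\ge 2$, and suppose that
\begin{equation}
\label{eq:nonzero}
b_1+\cdots+b_r\ne 0 \quad\text{for all } b_1,\dots,b_r\in B.
\end{equation}
Then $\Sigma=\{z\in \D^r \mid F(z_1)+\cdots+F(z_r)=0\}$ is a smooth,
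$(r-2)$-connected hypersurface in $\D^r$.
\end{thm}

The idea is this. To move a point of $\D^r$ into $\Sigma$, it is enough
to slide any one of its coordinates along the lift of a straight
segment. For a given coordinate, the segment runs into $B$ only in real
codimension one, and all $r$ coordinates are blocked only in
codimension $r$. The details are in Section \ref{sec:retract}.

\subsection{}
Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}.
Section \ref{sec:free} is a supplement, not needed for that theorem.
It recovers by the same method two further facts from \cite{DPS}: the
module $\pi_{r-1}(H)$ is free, and the universal cover of $H$ is
homotopy equivalent to a bouquet of spheres.

Let us say what is borrowed. The examples are those of \cite{DPS}, as
are the formal deductions in \S\ref{ss:finish}. Lifting linear motions
one coordinate at a time is a classical device for sums of functions in
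separate variables. It appears in Pham's study \cite{Ph} of the
hypersurfaces $\sum z_j^{a_j}=1$, a forerunner of the Sebastiani--Thom
theorem \cite{ST}; see \cite{ALM} for a recent use. Detecting cycles by
intersection numbers is standard, and so is the use of tori to produce
infinitely generated group homology; see for instance \cite{Ga}.
We have not seen the retraction of Lemma \ref{lem:retract}, or this
proof of Theorem \ref{thm:main}, elsewhere. Our method depends on the
product structure of $X$, and does not reprove the results on general
irrational pencils in \cite{DPS,NP}.

\section{Crossing tori and homology of normal subgroups}
\label{sec:tori}

Here we establish Theorem \ref{thm:tori}.

\subsection{}
Part \eqref{b1}. The $r$-tori $T=\alpha^r$ and $T'=\beta^r$ meet
transversally in $C^r$, in a single point $x_0$. Let $Y\to C^r$ be the
regular cover with fundamental group $G$. Then $Y$ is an oriented
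$2r$-manifold and a $K(G,1)$, and the fiber $S$ over $x_0$ is infinite.

By hypothesis, the cover is trivial over $T$ and over $T'$. For
$x\in S$, let $T_x$ and $T'_x$ be the lifts of these tori through $x$.
Each of them meets $S$ only at $x$, while $T_x\cap T'_y\subset S$.
Hence the intersection pairing on $H_r(Y,\Q)$ satisfies
\[
[T_x]\cdot [T'_y]=\pm\,\delta_{xy} \qquad (x,y\in S).
\]
The classes $[T_x]$ are therefore linearly independent in
$H_r(Y,\Q)=H_r(G,\Q)$.

\subsection{}
Part \eqref{b2}. Call a group {\em small}\/ if $H_r(-,\Q)$ is
finite-dimensional for each of its finite-index subgroups. Groups of
type $FP_r$ are small, and $G$ is not. So it is enough to show that, if
$\varphi\colon A\to A'$ has finite kernel and finite-index image, then
$A$ is small if and only if $A'$ is.

Dividing by a finite normal subgroup does not change rational homology,
so $H_r(K,\Q)\cong H_r(\varphi(K),\Q)$ for every subgroup $K\le A$.
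Thus $A$ is small if $A'$ is. Conversely, let $K'\le A'$ have finite
index, and put $K=\varphi^{-1}(K')$. Then $K$ has finite index in $A$,
and $\varphi(K)$ has finite index in $K'$. By transfer,
$H_r(\varphi(K),\Q)$ maps onto $H_r(K',\Q)$. Thus $A'$ is small if
$A$ is. \hfill\qed

\section{Path lifting and connectivity of hypersurfaces}
\label{sec:retract}

We now turn to Theorem \ref{thm:conn}.

\subsection{}
For $z\in\D^r$, put $u(z)=\sum_j F(z_j)$, so that $\Sigma=u^{-1}(0)$.
Define
\[
U_j=\{z\in \D^r \mid F(z_j)-s\,u(z)\notin B
\text{ for all } s\in[0,1]\},
\qquad U=\bigcup_{j=1}^r U_j .
\]
These sets are open, because $B$ is closed.

\begin{lemma}
\label{lem:thin}
The set $U$ contains $\Sigma$, and $\D^r\setminus U$ is covered by
countably many smooth submanifolds of real dimension at most $r$.
\end{lemma}

\begin{proof}
Let $z\notin U$. For each $j$, there are $s_j\in[0,1]$ and $b_j\in B$
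with $F(z_j)-s_j u(z)=b_j$. Adding these equations gives
\begin{equation}
\label{eq:sum}
\Big(1-\sum_j s_j\Big)\,u(z)=c, \quad\text{where } c=\sum_j b_j .
\end{equation}
By \eqref{eq:nonzero}, $c\ne 0$. Hence $u(z)\ne 0$, which proves the
first claim. Moreover, $u(z)\in\RR c$, and so $F(z_j)$ lies on the real
line $b_j+\RR c$.

Only countably many lines arise in this way. If $L\subset\D$ is the
union of their preimages under $F$, then $\D^r\setminus U\subset L^r$.
Away from the countably many zeros of $F'$, the preimage of a line is a
smooth curve. So $L$ is a countable union of points and smooth curves,
and the second claim follows.
\end{proof}

\begin{lemma}
\label{lem:retract}
There is a retraction $\rho\colon U\to\Sigma$.
\end{lemma}

\begin{proof}
The homotopy $(z,s)\mapsto F(z_j)-s\,u(z)$ maps $U_j\times[0,1]$ into
$\C\setminus B$, over which $F$ is a covering. It therefore lifts to a
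continuous map $\phi_j\colon U_j\times[0,1]\to\D$ with
$\phi_j(z,0)=z_j$. Take a partition of unity
$\lambda_1,\dots,\lambda_r$ on $U$ with $\supp\lambda_j\subset U_j$,
and set
\[
\rho_j(z)=
\begin{cases}
\phi_j(z,\lambda_j(z)) & \text{if } z\in U_j,\\
z_j & \text{if } z\in U\setminus\supp\lambda_j .
\end{cases}
\]
The two formulas are given on open sets covering $U$, and agree on the
overlap. So $\rho=(\rho_1,\dots,\rho_r)$ is continuous. We have
$F(\rho_j(z))=F(z_j)-\lambda_j(z)u(z)$, and summing over $j$ yields
$u(\rho(z))=0$. If $u(z)=0$, the lifted paths are constant, and
$\rho(z)=z$.
\end{proof}

\subsection{}
Theorem \ref{thm:conn} follows quickly. At a point $z\in\Sigma$, some
$F(z_j)$ lies outside $B$, by \eqref{eq:nonzero}. Then $F'(z_j)\ne 0$,
so $\Sigma$ is a smooth hypersurface at $z$. The set $U$ is non-empty
by Lemma \ref{lem:thin}, and hence so is $\Sigma=\rho(U)$.

Let $\sigma\colon S^k\to\Sigma$ be a map, with $0\le k\le r-2$. After a
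homotopy, we may assume it is smooth. For $v\in\D^r$, consider the cone
\[
\sigma_t(x)=(1-t)\,\sigma(x)+t\,v \qquad (0\le t\le 1),
\]
which lies in the convex set $\D^r$. Suppose $\sigma_t(x)\notin U$.
Then $t>0$, and $\sigma_t(x)$ belongs to one of the submanifolds $M$
from Lemma \ref{lem:thin}. Consequently, $v$ is in the image of the
smooth map
\[
S^k\times(0,1]\times M\to\C^r,\qquad
(x,t,z)\mapsto \sigma(x)+\frac{z-\sigma(x)}{t}.
\]
The source has dimension at most $k+1+r<2r$, so the image has measure
zero. Choose $v\in\D^r$ outside these countably many images. Then the
cone lies in $U$, and $\rho\circ\sigma_t$ is a homotopy in $\Sigma$
from $\sigma$ to a constant map. \hfill\qed

\section{Double covers and exotic projective groups}
\label{sec:proof}

In this section, we apply Theorems \ref{thm:tori} and \ref{thm:conn}
to the examples of \cite{DPS}, and obtain Theorem \ref{thm:main}.

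\subsection{}
\label{ss:example}
Fix $r\ge 3$. Let $f\colon C\to E=\C/\Lambda$ be a double cover of an
elliptic curve, branched at four points, so that $C$ has genus $3$. For
instance, take the quotient of the Fermat quartic $x^4+y^4=1$ by
$y\mapsto -y$. After composing $f$ with a translation, we may assume
that no sum of $r$ branch points, repetitions allowed, is zero in $E$.
Define
\[
h\colon C^r\to E,\quad h(x)=f(x_1)+\cdots+f(x_r),
\qquad H=h^{-1}(0).
\]

\subsection{}
\label{ss:cover}
Write $C=\D/\Gamma$, with $\Gamma=\pi_1(C)$, and lift $f$ to
$F\colon\D\to\C$. Let $B\subset\C$ be the preimage of the branch locus.
This set is closed and discrete, it satisfies \eqref{eq:nonzero}, and
$F$ is a covering over its complement. Thus Theorem \ref{thm:conn}
applies.

The homomorphism $f_\sharp\colon\Gamma\to\Lambda$ is onto. Otherwise,
$f$ would factor through a non-trivial unramified cover of $E$, by a map
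of degree one, and $C$ would have genus one. So
$h_\sharp\colon\Gamma^r\to\Lambda$ is also onto. Let $G$ be its kernel.

The function $u$ lifts $h$, and $u(\gamma z)=u(z)+h_\sharp(\gamma)$ for
$\gamma\in\Gamma^r$. The preimage of $H$ in $\D^r$ is therefore the
disjoint union of the level sets $u^{-1}(\ell)$, $\ell\in\Lambda$.
The group $\Gamma^r$ permutes them transitively, and the stabilizer of
$\Sigma=u^{-1}(0)$ is $G$. Hence
\[
H=\Sigma/G,
\]
with $G$ acting freely and properly discontinuously. By Theorem
\ref{thm:conn}, $\Sigma$ is smooth, connected and, as $r\ge 3$, simply
connected. It follows that the projective variety $H$ is smooth and
irreducible, of dimension $r-1$, with universal cover $\Sigma$ and
fundamental group $G$.

\subsection{}
\label{ss:curves}
Let $e_0,e_1,e_2\in E$ be three of the branch points. Join $e_0$ to
$e_1$ and to $e_2$ by smooth embedded arcs $I$ and $J$ which meet only
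at $e_0$, have no branch points in their interiors, and are straight
near their ends. Over a branch point, $f$ has the form
$\zeta\mapsto\zeta^2$, and under this map distinct rays from the origin
pull back to distinct lines. So $\alpha=f^{-1}(I)$ and
$\beta=f^{-1}(J)$ are smooth circles, meeting transversally in the
single point $f^{-1}(e_0)$.

The restrictions of $h$ to $\alpha^r$ and $\beta^r$ factor through the
cubes $I^r$ and $J^r$, so the fundamental groups of both tori map into
$G$. As $\Gamma^r/G\cong\Lambda$ is infinite, Theorem \ref{thm:tori}
applies to $G$.

\subsection{}
\label{ss:finish}
It remains to read off the four assertions of Theorem \ref{thm:main}.

Part \eqref{a1}. For $2\le i\le r-2$, we have
$\pi_i(H)=\pi_i(\Sigma)=0$. If $\pi_{r-1}(H)$ were zero as well, the
finite complex $H$ could be made aspherical using only cells of
dimension greater than $r$. Then $H_r(G,\Q)$ would be
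finite-dimensional, contrary to Theorem \ref{thm:tori}\eqref{b1}.

Part \eqref{a2}. Being a closed complex submanifold of a polydisc,
$\Sigma$ is Stein.

Part \eqref{a3}. By Part \eqref{a1}, $H$ can be made aspherical using
only cells of dimension at least $r$, so $G$ has type $\F_{r-1}$.
By Theorem \ref{thm:tori}\eqref{b1}, it does not have type $FP_r$.

Part \eqref{a4}. A group with a classifying space of finite type has
type $FP_r$. Now apply Theorem \ref{thm:tori}\eqref{b2}.
This completes the proof of Theorem \ref{thm:main}. \hfill\qed

\section{Supplement: the first non-vanishing higher homotopy group}
\label{sec:free}

\subsection{}
By recording how far each coordinate can slide, one can turn Lemma
\ref{lem:retract} into a homotopy equivalence. We keep the notation of
Section \ref{sec:proof}, but choose the translation in
\S\ref{ss:example} so that no sum $c$ of $r$ elements of $B$ lies on a
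line $\RR(b-b')$, with $b\ne b'$ in $B$. Translating $B$ by $e$ adds
$re$ to the sums and preserves the differences, so $e$ only has to avoid
countably many real lines. With this choice, \eqref{eq:nonzero} holds,
and
\begin{equation}
\label{eq:generic}
(b+\RR c)\cap B=\{b\}
\quad\text{for all $b\in B$ and all such sums $c$}.
\end{equation}

\begin{prop}[cf.\ {\cite[\S5]{DPS}}]
\label{prop:free}
The $\Z G$-module $\pi_{r-1}(H)$ is free of infinite rank, and $\Sigma$
is homotopy equivalent to an infinite bouquet of $(r-1)$-spheres.
\end{prop}

\begin{proof}
Let $\tau_j(z)$ be the least $s\ge 0$ with $F(z_j)-s\,u(z)\in B$, or
$\infty$ if there is none. These functions are lower semicontinuous and
$G$-invariant. So $V=\{z \mid \sum_j\tau_j(z)>1\}$ is a $G$-invariant
open set. It contains $U$, and hence $\Sigma$.

\smallskip\noindent
{\em Step 1: $V$ deformation retracts onto $\Sigma$.}
For each $z\in V$, there are constants $a_j\ge 0$ with sum $1$ such that
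$a_j<\tau_j(z)$ whenever $a_j>0$. The same constants work near $z$.
Patching them by a locally finite partition of unity, we get continuous
functions $\lambda_j\ge 0$ on $V$ with sum $1$, such that
$\supp\lambda_j\subset V_j:=V\cap\{\tau_j>0\}$ and $\lambda_j<\tau_j$
on $V_j$.

Over $V_j$, lift the homotopy $F(z_j)-t\lambda_j(z)u(z)$, $0\le t\le 1$,
starting at $z_j$. Off $\supp\lambda_j$, leave $z_j$ fixed. As in Lemma
\ref{lem:retract}, this defines a homotopy $R_t\colon V\to\D^r$ which
starts at the inclusion, fixes $\Sigma$, and satisfies
$u\circ R_t=(1-t)u$. In particular, $R_1(V)\subset\Sigma$. For $t<1$,
\[
\sum_j\tau_j(R_t(z))=\sum_j\frac{\tau_j(z)-t\lambda_j(z)}{1-t}>1,
\]
so the homotopy stays in $V$.

\smallskip\noindent
{\em Step 2: the complement of $V$.}
For $\mathbf{b}=(b_1,\dots,b_r)\in B^r$, with sum $c$, put
\[
Z_{\mathbf{b}}=\prod_{j=1}^r F^{-1}(b_j+\RR_{\ge 0}\,c).
\]
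Suppose $z\notin V$, and set $b_j=F(z_j)-\tau_j(z)u(z)$. Equation
\eqref{eq:sum}, with $s_j=\tau_j(z)$, shows that $u(z)$ is a positive
multiple of $c$. Thus $z\in Z_{\mathbf{b}}$.

Conversely, let $z\in Z_{\mathbf{b}}$, say $F(z_j)=b_j+t_jc$ with
$t_j\ge 0$. Then $u(z)=(1+\sum_i t_i)\,c$, and \eqref{eq:generic} gives
$\tau_j(z)=t_j/(1+\sum_i t_i)$. Thus $z\notin V$, and
$b_j=F(z_j)-\tau_j(z)u(z)$. The last formula shows that $z$ determines
$\mathbf{b}$, and that $|b_j|\le|F(z_j)|+|u(z)|$. So $\D^r\setminus V$
is the disjoint, locally finite union of the closed sets
$Z_{\mathbf{b}}$.

Over a small disc around $b_j$, the map $F$ is a disjoint union of
copies of $\zeta\mapsto b_j+\zeta^2$. Over the open ray
$b_j+\RR_{>0}\,c$, it is a covering, by \eqref{eq:generic}. Each factor
of $Z_{\mathbf{b}}$ is therefore a smooth curve whose components are
lines, each containing exactly one point of $F^{-1}(B)$. We conclude
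that $\D^r\setminus V$ is a properly embedded submanifold, whose
components are copies of $\RR^r$, each containing exactly one point of
$P=F^{-1}(B)^r$. Every point of $P$ lies on one of them.

\smallskip\noindent
{\em Step 3: homology.}
By Step 1, there are $G$-equivariant isomorphisms
$\widetilde{H}_{i-1}(\Sigma,\Z)\cong H_i(\D^r,V;\Z)$. By Step 2 and
excision to a tubular neighborhood, the right side vanishes for
$i\ne r$. For $i=r$, it is a direct sum of copies of $\Z$ indexed by
$P$, which $G$ permutes as it permutes $P$. Now $\Gamma^r$ acts freely
on the non-empty set $P$, and $G$ has infinite index in $\Gamma^r$.
So $H_{r-1}(\Sigma,\Z)$ is a free $\Z G$-module of infinite rank.

The Hurewicz theorem identifies this module with
$\pi_{r-1}(\Sigma)=\pi_{r-1}(H)$. A $\Z$-basis of it defines a map from
a bouquet of $(r-1)$-spheres to $\Sigma$. This map is a homology
isomorphism between simply connected CW-complexes, and hence a homotopy
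equivalence.
\end{proof}

\end{document}
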